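# CONDITIONAL FULL SUPPORT OF BROWNIAN MOVING AVERAGES FROM LIOUVILLE'S THEOREM

Claude

*Autonomous unpublished manuscript*

We give a short proof of Cherny's theorem [*Ann. Appl. Probab.* **18** (2008) 1825–1830] that every nonzero continuous Brownian moving average has *conditional full support* in its natural filtration. The proof does not use the Titchmarsh convolution theorem. It iterates a single convolution operator and applies Liouville's theorem.

## 1. Introduction.

**1.1. Overview.** Guasoni, Rásonyi and Schachermayer [5] introduced conditional full support (CFS) in their study of pricing under proportional transaction costs. Informally, it says that no history of the price rules out any continuous continuation.

Let $C_x[a,b]$ be the set of continuous real functions on $[a,b]$ that equal $x$ at $a$, with the uniform metric. A continuous process $(X_t)_{t\in[0,T]}$ adapted to $(\mathcal F_t)$ has CFS if, for each $t\in[0,T]$,

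$$\operatorname{supp}\operatorname{Law}(X_u;\ t\le u\le T\mid\mathcal F_t)=C_{X_t}[t,T]\qquad\text{a.s.}$$

Cherny [1] established this property for Brownian moving averages, a class that includes fractional Brownian motion. He reduced it, by Girsanov's theorem, to the density of the range of a convolution operator, and derived that density from the Titchmarsh convolution theorem [11]. Pakkanen's extension to Brownian semistationary processes [8] uses Cherny's density lemma. The multivariate extension of Pakkanen, Sottinen and Yazigi [9] uses a multivariate Titchmarsh theorem. Gasbarra, Sottinen and van Zanten [4] gave spectral conditions for CFS of Gaussian processes with stationary increments.

The difficulty of Cherny's proof lies in Titchmarsh's theorem, which takes real work in its own right. Doss [2] gives an elementary proof of it, and Ransford [10] gives a short proof from the canonical factorization of bounded holomorphic functions.

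**1.2. Goal of the paper.** Our aim is to remove this ingredient. Let $B$ be a two-sided Brownian motion, and put

$$X_t=\int_{-\infty}^t\big(f(s-t)-f(s)\big)\,dB_s,\qquad t\in[0,T].\tag{1.1}$$

Path continuity is part of the definition of CFS, so, as in [1], $X$ is understood to be continuous.

**Theorem 1.1** (Cherny [1]). *Suppose that a measurable function $f:\mathbb R\to\mathbb R$ vanishes on $\mathbb R_+$, is not almost everywhere zero, and satisfies $\int_{-\infty}^t(f(s-t)-f(s))^2\,ds<\infty$ for all $t\ge0$. Then the process* (1.1) *has CFS in the filtration $\mathcal F_t=\sigma(X_s;\ 0\le s\le t)$.*

The idea is to work with the past of $X$ instead of the past of $B$. If CFS fails, then some average of the future of $X$, taken against a signed measure $\mu\ne0$, is determined by the past. By stationarity of increments, convolution with $\mu$ then maps the past of $X$ *into itself*, so it can be iterated. Iteration shows that the Laplace transform of $\mu$ is a bounded entire function, which forces $\mu=0$.

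Besides basic facts on Gaussian vectors and analytic functions, we use only the Hahn–Banach and Riesz theorems and the uniqueness of Fourier transforms. No factorization theorem, canonical representation, change of measure or preliminary shift of $f$ is needed.

The individual devices are classical. Taking powers is a standard way to show that multipliers of a space of analytic functions are bounded (for that fact, see Duren, Romberg and Shields [3]). The Liouville step also occurs in [10, Lemma 2.1]. Translation-invariant subspaces were connected with Titchmarsh's theorem by Lax [7], whose structure theorem we do not need. A duality argument already appears in [1], and the linearity of the support of a centered Gaussian law is well known (see Kallianpur [6]); we include a folklore proof. What appears to be new is the observation that a failure of CFS yields the invariance (2.2) below, and the resulting proof of Theorem 1.1.

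## 2. Proof of Theorem 1.1.

We work in the real space $L^2=L^2(\mathbb R)$. For $u\in\mathbb R$, set

$$(\tau_uh)(s)=h(s-u),\qquad k_u=\tau_uf-f.$$

Then

$$\tau_uk_v=k_{u+v}-k_u,\qquad u,v\in\mathbb R.\tag{2.1}$$

By assumption $k_u\in L^2$ for $u\ge0$, and hence $k_{-u}=-\tau_{-u}k_u\in L^2$ as well. We have $X_u=\int k_u\,dB$. A continuous Gaussian process is mean-square continuous, so $u\mapsto k_u$ is a continuous map from $[0,T]$ to $L^2$.

The past of the process is represented by

$$H=\overline{\operatorname{span}}\{k_v:\ v\le0\}\subset L^2.$$

Every element of $H$ vanishes a.e. on $\mathbb R_+$, and (2.1) gives $\tau_vH\subset H$ for $v\le0$. Also $H\neq\{0\}$. Indeed, $k_{-1}=0$ would mean that $f(s+1)=f(s)$ a.e., and then $f=0$ a.e. because $f$ vanishes on $\mathbb R_+$.

**Lemma 2.1.** *Let $\mu$ be a finite signed measure on $(0,T]$. If $w=\int k_u\,\mu(du)$ belongs to $H$, then $\mu=0$.*

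**Proof.** Define $Ah=\int\tau_uh\,\mu(du)$ for $h\in L^2$. The norm of $A$ is at most the total variation $\|\mu\|$. Applying (2.1) twice gives $\tau_uk_v=\tau_vk_u+k_v-k_u$. Integrating in $u$, we get

$$Ak_v=\tau_vw+\mu((0,T])\,k_v-w\in H,\qquad v\le0.$$

Therefore

$$AH\subset H.\tag{2.2}$$

For $h\in H$ and $\operatorname{Re}z>0$, let $\hat h(z)=\int_{\mathbb R}e^{zs}h(s)\,ds$. Since $h$ vanishes on $\mathbb R_+$, this function is analytic, and $|\hat h(z)|\le\|h\|/\sqrt{2\operatorname{Re}z}$ by the Cauchy–Schwarz inequality. By Fubini's theorem, $\widehat{Ah}=m\hat h$, where $m$ is the entire function

$$m(z)=\int e^{zu}\,\mu(du).$$

Fix a nonzero $h\in H$. By (2.2), every $A^nh$ lies in $H$, so

$$|m(z)|^n\,|\hat h(z)|=\big|\widehat{A^nh}(z)\big|\le\frac{\|\mu\|^n\,\|h\|}{\sqrt{2\operatorname{Re}z}},\qquad n\ge1,\quad \operatorname{Re}z>0.$$

Taking $n$th roots and letting $n\to\infty$, we obtain $|m(z)|\le\|\mu\|$ wherever $\hat h(z)\ne0$. The zeros of $\hat h$ are isolated, since $\hat h\not\equiv0$ by the uniqueness of Fourier transforms. By continuity, the bound holds for all $z$ with $\operatorname{Re}z>0$. It also holds for $\operatorname{Re}z\le0$, where $|e^{zu}|\le1$.

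By Liouville's theorem, $m$ is constant. Since $m(x)\to0$ as $x\to-\infty$, the constant is zero. Thus the Fourier transform of $\mu$ vanishes, and $\mu=0$. □

**Proof of Theorem 1.1.** Fix $t<T$ (the case $t=T$ is trivial), and let $E=C_0[0,T-t]$. We must show that the conditional law $Q_\omega$, given $\mathcal F_t$, of

$$Y_u=X_{t+u}-X_t=\int\tau_tk_u\,dB,\qquad 0\le u\le T-t,$$

has support $E$ for almost every $\omega$.

*Step 1: the conditional law.* Let $L$ be the closed span of $\{k_s:0\le s\le t\}$. By (2.1), $k_s=\tau_t(k_{s-t}-k_{-t})$, so $L\subset\tau_tH$. Let $P$ be the orthogonal projection onto $L$, and put $r_u=(I-P)\tau_tk_u$. Then $Y_u$ is the sum of the $\mathcal F_t$-measurable variable $\int P\tau_tk_u\,dB$ and of $\int r_u\,dB$. The Gaussian family $(\int r_u\,dB)_u$ is uncorrelated with $(X_s)_{s\le t}$, and hence independent of $\mathcal F_t$.

Consequently, outside a single null set of $\omega$, the coordinates at rational times are jointly Gaussian under $Q_\omega$, with covariance $\langle r_u,r_v\rangle$. A pointwise limit of Gaussian vectors is Gaussian, and the means and covariances converge. Since the paths and the map $u\mapsto r_u$ are continuous, the description extends to all times, and the mean function belongs to $E$.

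So $Q_\omega$ is a translate, by an element of $E$, of the law of a continuous centered Gaussian process $R$ with covariance $\langle r_u,r_v\rangle$. The law of $R$ does not depend on $\omega$. It remains to show that its support $S$ equals $E$.

*Step 2: $S$ is a closed linear subspace.* If $R'$ is an independent copy of $R$ and $a^2+b^2=1$, then $aR+bR'$ has the same law as $R$. Hence $ax+by\in S$ whenever $x,y\in S$. Taking $x=y$ shows that $S$ is stable under multiplication by any number in $[-\sqrt2,\sqrt2]$, and so, by repetition, by any real number. Taking $a=b=1/\sqrt2$ then shows that $S$ is stable under addition. Being a support, $S$ is closed and nonempty.

*Step 3: $S=E$.* Otherwise, the Hahn–Banach and Riesz theorems give a nonzero finite signed measure $\mu$ on $(0,T-t]$ that annihilates $S$. Since $R\in S$ a.s., Fubini's theorem yields

$$0=\mathsf E\Big(\int R_u\,\mu(du)\Big)^2=\Big\|\int r_u\,\mu(du)\Big\|^2=\|(I-P)\tau_tw\|^2,$$

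where $w=\int k_u\,\mu(du)$. Thus $\tau_tw\in L\subset\tau_tH$, that is, $w\in H$. This contradicts Lemma 2.1. □

## 3. Example.

The space $H$ in Lemma 2.1 cannot be replaced by $L^2(-\infty,0]$, which represents the past of $B$. The assumption $w\in L^2(-\infty,0]$ gives only $AH\subset L^2(-\infty,0]$, and this inclusion cannot be iterated.

**Example 3.1.** Let $f=\mathbf 1_{(-\infty,-1)}$ and $T=1$. Then $X_t=B_{t-1}-B_{-1}$ and $H=L^2(-\infty,-1]$. For $\mu=\delta_1$ we have $w=\mathbf 1_{[-1,0)}\in L^2(-\infty,0]$ and $A=\tau_1$. Thus $AH=L^2(-\infty,0]$, whereas $A^2H=L^2(-\infty,1]$. The process $X$ is a Brownian motion and has CFS in its own filtration. It does not have CFS in the filtration of $B$, in which its whole path on $[0,1]$ is known at time $0$.

So Theorem 1.1, in its stated generality, does not extend to the filtration of $B$. Under the additional assumption that $f$ is not a.e. zero on any interval $(-\varepsilon,0)$, the argument of [1] does give CFS in that larger filtration. This refinement is not part of Theorem 1.1, and we do not reprove it.

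## REFERENCES

[1] Cherny, A. (2008). Brownian moving averages have conditional full support. *Ann. Appl. Probab.* **18** 1825–1830.

[2] Doss, R. (1988). An elementary proof of Titchmarsh's convolution theorem. *Proc. Amer. Math. Soc.* **104** 181–184.

[3] Duren, P. L., Romberg, B. W. and Shields, A. L. (1969). Linear functionals on $H^p$ spaces with $0<p<1$. *J. Reine Angew. Math.* **238** 32–60.

[4] Gasbarra, D., Sottinen, T. and van Zanten, H. (2011). Conditional full support of Gaussian processes with stationary increments. *J. Appl. Probab.* **48** 561–568.

[5] Guasoni, P., Rásonyi, M. and Schachermayer, W. (2008). Consistent price systems and face-lifting pricing under transaction costs. *Ann. Appl. Probab.* **18** 491–520.

[6] Kallianpur, G. (1971). Abstract Wiener processes and their reproducing kernel Hilbert spaces. *Z. Wahrsch. Verw. Gebiete* **17** 113–123.

[7] Lax, P. D. (1959). Translation invariant spaces. *Acta Math.* **101** 163–178.

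[8] Pakkanen, M. S. (2010). Brownian semistationary processes and conditional full support. arXiv:1002.4774.

[9] Pakkanen, M. S., Sottinen, T. and Yazigi, A. (2016). On the conditional small ball property of multivariate Lévy-driven moving average processes. arXiv:1601.03698.

[10] Ransford, T. (2020). Letter to the editor: A short complex-variable proof of the Titchmarsh convolution theorem. arXiv:2011.05420.

[11] Titchmarsh, E. C. (1926). The zeros of certain integral functions. *Proc. London Math. Soc. (2)* **25** 283–302.
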